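\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\D{{\mathbb D}} \def\T{{\mathbb T}}
\def\C{{\mathbb C}} \def\Z{{\mathbb Z}}
\def\HH{{\mathcal H}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Cyclic vectors and reciprocals]{Cyclic vectors and reciprocals in Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function in the Hardy space of Dirichlet series $\HH^p$ is cyclic if its reciprocal is bounded. We prove that no weaker integrability condition on the reciprocal is sufficient. Given $1\le p<\infty$ and an arbitrary increasing function $\Psi$, we construct a non-cyclic $f\in\HH^p$ such that $1/f\in\HH^q$ for all $q<\infty$ and $\Psi(|1/f|)$ is integrable. Only four primes are involved, so the result holds in the Hardy spaces of the polydisc $\D^4$. In the bidisc we find non-cyclic functions $f$ with $f,1/f\in H^2$. We also show that the $H^p$ corona theorem, which is true in every polydisc of finite dimension, is false for Dirichlet series: there are two bounded Dirichlet series satisfying the corona condition on the infinite polydisc whose Bezout equation has no solution even in $\HH^1$.
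\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hardy space of Dirichlet series $\HH^2$ was introduced by Hedenmalm, Lindqvist and Seip \cite{HLS} in order to study two problems going back to Wintner \cite{Wintner} and Beurling \cite{Beurling}. Given
\begin{equation}\label{eq:dilation}
\varphi(x)=\sum_{n\ge1}a_n\sqrt2\sin(\pi nx),\qquad \sum_{n\geq1}|a_n|^2<\infty,
\end{equation}
when is the system of dilations $\{\varphi(nx)\}_{n\ge1}$ a Riesz basis of $L^2(0,1)$, and when is it complete? Both are questions about the Dirichlet series $f(s)=\sum a_nn^{-s}$. The first one was answered in \cite{HLS}: the system is a Riesz basis if and only if $f$ is invertible in the algebra $\HH^\infty$ of bounded Dirichlet series. The second one asks for the cyclic vectors of $\HH^2$, and it remains one of the central problems of the theory. We refer to \cite{DGMS,QQ} for the general background and to \cite{Nik,DanGuo} for the completeness problem.

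\begin{definition}
Let $1\le p<\infty$ and $f\in\HH^p$. We denote by $[f]_p$ the closure in $\HH^p$ of the set of products $Pf$, where $P$ is a Dirichlet polynomial. We say that $f$ is \emph{cyclic} in $\HH^p$ if $[f]_p=\HH^p$, that is, if $1\in[f]_p$.
\end{definition}

Reciprocals play a role in several parts of this theory. For instance, in the work of Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza \cite{CGR} on semigroups of composition operators, the Koenigs functions are described by inverting the infinitesimal generator in an algebra of bounded Dirichlet series. The basic sufficient conditions for cyclicity are also conditions on the reciprocal. A function $f\in\HH^2$ is cyclic if $1/f\in\HH^\infty$ \cite[Section 5]{HLS}. Nikolski \cite{Nik} proved that $1/f\in\HH^\varepsilon$ is enough provided that $f\in\HH^{2+\varepsilon}$ for some $\varepsilon>0$. These results leave open the most natural case:
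\begin{center}
\emph{Is $f$ cyclic in $\HH^2$ if both $f$ and $1/f$ belong to $\HH^2$?}
\end{center}
If not, how much must be assumed about $1/f$?

In the Hardy space of the disc the answer to the first question is affirmative, by Beurling's theorem. For other spaces of analytic functions it is a classical question (see \cite{Shields}). Borichev and Hedenmalm \cite{BH} answered it in the negative for the Bergman spaces, although in those spaces a sufficiently slow growth of $1/f$ does imply cyclicity \cite{Bor}. Rudin \cite[Section 4.4]{Rudin} found a bounded outer function in the bidisc which is not cyclic, but its reciprocal lies in no Hardy space. We know of no earlier non-cyclic $f$ with $f,1/f\in H^2$, in a polydisc of any dimension.

Our main result, proved in Section \ref{sec:main}, settles both questions. As usual, we identify a Dirichlet series with its Bohr lift to the infinite polytorus $\T^\infty$, whose Haar measure is denoted by $m$.

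\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $1\le p<\infty$ and let $\Psi:[0,\infty)\to[0,\infty)$ be any non-decreasing function. There exists $f\in\HH^p$ such that
\begin{enumerate}[a)]
\item $1/f\in\HH^q$ for every $q<\infty$, and $\displaystyle\int_{\T^\infty}\Psi(|1/f|)\,dm<\infty$;
\item $f$ is not cyclic in $\HH^p$.
\end{enumerate}
The series $f$ involves only the primes $2$, $3$, $5$ and $7$. Thus the same statement holds in $H^p(\D^d)$ for every $d\ge4$.
\end{theorem}

Hence the criterion of Hedenmalm, Lindqvist and Seip is optimal in a strong sense: $L^\infty$ is the only rearrangement invariant space $X$ for which $1/f\in \HH^1\cap X$ forces $f\in\HH^p$ to be cyclic (see Corollary \ref{cor:ri}). A simpler form of the construction answers the first question with only two primes.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
Let $1\le p,q<\infty$. There is a non-cyclic function $f\in H^p(\D^2)$ such that $1/f\in H^q(\D^2)$.
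\end{theorem}

The idea that a function of maximal growth on a large set cannot be cyclic is due to Borichev and Hedenmalm \cite{BH}. We work on the torus, where we use Rudin's device of adding frequencies whose entries have mixed signs \cite[Section 2.4]{Rudin}. The new ingredient is a way of making $f$ very large on a set which almost represents the origin, while $|1/f|$ increases by no more than a fixed factor outside a set of \emph{arbitrarily} small measure. It relies on two families of scales arranged in opposite orders, a configuration familiar from Carleson's example in the bidisc \cite{Carleson}. The required transference argument is given in Section \ref{sec:transference}.

In Section \ref{sec:consequences} we show that cyclicity of $f$ in $\HH^p$ depends on $p$ and is not preserved by products. We also describe what happens when $f$ is regularized by a semigroup of composition operators.

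Section \ref{sec:bezout} deals with two generators. By \cite{HLS}, a function of $\HH^\infty$ is invertible as soon as its Bohr lift is bounded away from zero on the open unit ball $B_{c_0}$ of $c_0$. For a pair of functions, the $H^p$ corona theorem of Lin \cite{Lin} and Li \cite{Li} (see also Treil and Wick \cite{TW}) says that, if $f_1,f_2\in H^\infty(\D^d)$ and $|f_1|+|f_2|$ is bounded away from zero, then $f_1H^p+f_2H^p=H^p$ for $1<p<\infty$. The known bounds depend on $d$. We prove that this theorem has no counterpart for Dirichlet series.

\begin{theorem}[Theorem \ref{thm:bezout}]\label{thm:C}
There exist $f_1,f_2\in\HH^\infty$ with $\inf_{B_{c_0}}(|f_1|+|f_2|)>0$ such that the equation $f_1g_1+f_2g_2=1$ has no solution $g_1,g_2\in\HH^1$.
\end{theorem}

In particular, the condition which characterizes the Riesz bases of dilations of one function does not characterize the frames of dilations of two functions.

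Section \ref{sec:prelim} contains the notation, the standard facts that we need, and a criterion for non-cyclicity.

\section{The $\HH^p$ spaces and their cyclic vectors}\label{sec:prelim}

\subsection{Dirichlet series and polydiscs}
The letter $m$ stands for the normalized Haar measure of any torus, and $\xi^+=\max\{\xi,0\}$ for real $\xi$. The Bohr lift replaces $p_j^{-s}$, where $p_j$ is the $j$-th prime, by a variable $z_j$. For $1\le p<\infty$ it identifies $\HH^p$ with the closure of the analytic polynomials in $L^p(\T^\infty)$. It also identifies $\HH^\infty$ with the algebra of bounded holomorphic functions on $B_{c_0}$. See \cite{HLS,Bayart,DGMS}.

The elements of $\HH^p$ involving only the first $d$ primes form the space $H^p(\D^d)$. Setting the other variables equal to zero amounts to integrating them out, and it defines a contractive projection $E_d$ of $\HH^p$ onto $H^p(\D^d)$. If $f\in H^p(\D^d)$, then $E_d(Pf)=(E_dP)f$ for every polynomial $P$. Therefore $f$ is cyclic in $\HH^p$ if and only if it is cyclic in $H^p(\D^d)$. We write $A(\D^d)$ for the polydisc algebra.

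We shall use Helson's inequality \cite{Helson} (see also \cite[Theorem 6.5.9]{QQ}): if $g=\sum c_\alpha z^\alpha\in H^1(\D^d)$, then
\begin{equation}\label{eq:helson}
\sum_\alpha\frac{|c_\alpha|^2}{(\alpha_1+1)\cdots(\alpha_d+1)}\le\|g\|_1^2 .
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem:known}
Let $1\le p<\infty$ and $f\in\HH^p$.
\begin{enumerate}[a)]
\item $gf\in[f]_p$ for every $g\in\HH^\infty$. In particular, $f$ is cyclic if $1/f\in\HH^\infty$.
\item If $1/f\in\HH^q$, $q<\infty$, and $1/r=1/p+1/q\le1$, then $f$ is cyclic in $\HH^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suitable Fej\'er means of the functions $E_dg$ are polynomials which converge to $g$ boundedly and in measure. Hence a) follows by dominated convergence. For b), take polynomials $P_k\to1/f$ in $\HH^q$ and use H\"older's inequality.
\end{proof}

\subsection{A criterion for non-cyclicity}
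Fix $1\le p<\infty$ and $d\geq 1$. Let $\mathcal N$ be the space of those $\nu\in L^1(\T^d)$ such that $\int P\nu\,dm=0$ for all analytic polynomials $P$. It contains every monomial $z^\alpha$, $\alpha\in\Z^d$, having some strictly positive exponent. The functions $\phi\in1+\mathcal N$ are those which represent the origin, that is, $\int P\phi\,dm=P(0)$.

\begin{definition}
The \emph{defect} of $f\in H^p(\D^d)$ is
\[
D(f)=\inf\left\{\int_{\T^d}\big(|\phi|-|f|^p\big)^+dm:\ \phi\in1+\mathcal N\right\}.
\]
\end{definition}

Taking $\phi=1$, we see that $D(f)\le1$. Moreover, $|D(f)-D(g)|\le\big\||f|^p-|g|^p\big\|_1$, so $D$ is continuous on $H^p(\D^d)$.

\begin{lemma}\label{lem:criterion}
If $f\in H^p(\D^d)$ satisfies $D(f)=0$ and $|f(0)|\,\|f\|_p^{p-1}<1$, then $f$ is not cyclic.
\end{lemma}
\begin{proof}
For an analytic polynomial $P$ and $\phi\in1+\mathcal N$, we have
\[
|P(0)|\le\int|P||f|^p\,dm+\|P\|_\infty\int\big(|\phi|-|f|^p\big)^+dm .
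\]
Taking the infimum over $\phi$ and applying H\"older's inequality, we get
\[
|P(0)|\le\|f\|_p^{p-1}\|Pf\|_p.
\]
If $P_kf\to1$ in $H^p$, then $P_k(0)f(0)\to1$, and so $1\le|f(0)|\,\|f\|_p^{p-1}$. This is a contradiction.
\end{proof}

The following lemma isolates the part of a representing function which is not yet dominated by $|f|^p$.

\begin{lemma}\label{lem:split}
Let $f$ be invertible in $A(\D^d)$, and let $\delta>D(f)$ and $\eta>0$. There are $\phi\in1+\mathcal N$ and continuous functions $\lambda:\T^d\to\C$ and $w:\T^d\to(0,\infty)$ such that
\begin{equation}\label{eq:split}
\int\big(|\phi-\lambda|-|f|^p\big)^+dm<\eta,\qquad|\lambda|\le w|f|^p,\qquad\int w|f|^p\,dm<\delta .
\end{equation}
\end{lemma}
\begin{proof}
Choose $\phi\in1+\mathcal N$ with $\int(|\phi|-|f|^p)^+dm<\delta$. Put $\lambda_0=(1-|f|^p/|\phi|)^+\phi$, with $\lambda_0=0$ where $\phi=0$. Then $|\phi-\lambda_0|\le|f|^p$ and $\|\lambda_0\|_1<\delta$. Take a continuous $\lambda$ with $\|\lambda-\lambda_0\|_1<\eta$ and $\|\lambda\|_1<\delta$. Finally, let $w$ be $|\lambda|/|f|^p$ plus a small positive constant.
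\end{proof}

\section{Transference from a large torus}\label{sec:transference}

We are going to reduce the defect of $f$ by multiplying it by a suitable function. This function is easier to describe on a torus of large dimension, where many independent variables are available and analyticity is not required. In this section we show how to return to the polydisc.

Throughout the section, either $d=4$ and $B,N$ are positive integers, or $d=2$ and $B=N=1$. Put $n=BN$ and split $\{1,\dots,n\}$ into the \emph{groups}
\[
J_b=\{(b-1)N+1,\dots,bN\},\qquad 1\le b\le B.
\]
For $j\in J_b$, let $j^*=(2b-1)N+1-j$. The map $j\mapsto j^*$ reverses the order inside each group. We set
\begin{equation}\label{eq:Qj}
Q_j=J_1\cup\dots\cup J_{b-1}\cup\{j\}=\{i:\ i\le j\text{ and }i^*\le j^*\}.
\end{equation}
Consider the torus $\Omega=\T^d\times\T^n\times\T^n$, whose points are denoted by $(x,t,u)$. Functions on $\T^d$ are regarded as functions on $\Omega$ through the variable $x$.

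\begin{definition}
\begin{enumerate}
\item A character of $\Omega$ is \emph{negligible} if it has one of the forms
\begin{itemize}
\item $x^\alpha t^\beta$, with $\beta\ne0$;
\item $x^\alpha t^\beta u_j^k$, with $k\in\Z$ and $\beta_i\ne0$ for some $i\notin Q_j$.
\end{itemize}
We denote by $\mathcal M$ the closed linear span in $L^1(\Omega)$ of the negligible characters.
\item A function $g$ on $\Omega$ is \emph{admissible} if
\[
g=\prod_{j=1}^nG(S_ju_j),
\]
where $G$ is invertible in $A(\D)$, $G(0)=1$, and each $S_j:\Omega\to\{0,1\}$ is measurable and depends only on $x$ and $(t_i)_{i\in Q_j}$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:M}
By Fej\'er's theorem, $\mathcal M$ contains every integrable function of $(x,t)$ whose integral with respect to $t$ vanishes. For each $j$, it also contains every integrable function of $(x,t,u_j)$ whose integral with respect to $(t_i)_{i\notin Q_j}$ vanishes.
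\end{remark}

For a positive integer $K$, define $\Gamma_K:\T^d\to\Omega$ by $x=z$ and
\[
t_j=\Big(\frac{z_1}{z_2}\Big)^{K^{2j-1}}\Big(\frac{z_3}{z_4}\Big)^{K^{2j^*-1}},\qquad
u_j=(z_1z_2)^{K^{2j}}(z_3z_4)^{K^{2j^*}}.
\]
When $d=2$, the factors containing $z_3$ and $z_4$ are omitted.

\begin{lemma}\label{lem:characters}
Let $\chi$ be a character of $\Omega$. For all sufficiently large $K$, the monomial $\chi\circ\Gamma_K$ has the following properties.
\begin{enumerate}[a)]
\item If $\chi\ne1$, then $\chi\circ\Gamma_K\ne1$.
\item If $\chi=x^\alpha t^\beta u_j$ and $\beta_i=0$ for all $i\notin Q_j$, then all the exponents of $\chi\circ\Gamma_K$ are strictly positive.
\item If $\chi$ is negligible, then $\chi\circ\Gamma_K\in\mathcal N$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\chi=x^\alpha t^\beta u^\gamma$, then the exponents of $z_1$ and $z_2$ in $\chi\circ\Gamma_K$ are
\[
\alpha_1+\sum_i\beta_iK^{2i-1}+\sum_i\gamma_iK^{2i}\qquad\text{and}\qquad
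\alpha_2-\sum_i\beta_iK^{2i-1}+\sum_i\gamma_iK^{2i}.
\]
Those of $z_3$ and $z_4$ are given by the same formulas, with $\alpha_3,\alpha_4$ in place of $\alpha_1,\alpha_2$ and with $i^*$ in place of $i$ in the powers of $K$. These are polynomials in $K$, and they all vanish identically only if $\chi=1$. This gives a). In case b), by \eqref{eq:Qj}, their leading terms are $K^{2j}$ or $K^{2j^*}$.

For c), suppose first that $\chi=x^\alpha t^\beta u_j^k$ and $\beta_i\ne0$ for some $i\notin Q_j$. Then $i>j$ or $i^*>j^*$. If $i>j$, let $l$ be the largest index with $\beta_l\ne0$. Since $2l-1>2j$, the exponents of $z_1$ and $z_2$ have leading terms $\beta_lK^{2l-1}$ and $-\beta_lK^{2l-1}$. Thus one of them is strictly positive for large $K$. If $i^*>j^*$, the same argument applies to $z_3$ and $z_4$. If $\chi=x^\alpha t^\beta$ with $\beta\ne0$, it applies to $z_1$ and $z_2$.
\end{proof}

\begin{lemma}\label{lem:transference}
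Let $f$ be invertible in $A(\D^d)$, $\phi\in1+\mathcal N$, $\lambda\in C(\T^d)$ and $\nu\in\mathcal M$. Let $g$ be admissible, let $\Psi:[0,\infty)\to[0,\infty)$ be continuous, and let $\eta>0$. Then there is an invertible $\tilde f\in A(\D^d)$ such that $\tilde f(0)=f(0)$ and
\begin{align}
D(\tilde f)&<\int_\Omega\big(|f|^p+|\lambda+\nu|-|fg|^p\big)^+dm+\int_{\T^d}\big(|\phi-\lambda|-|f|^p\big)^+dm+\eta,\label{eq:T1}\\
\|\tilde f-f\|_p^p&<\int_\Omega|f|^p|g-1|^p\,dm+\eta,\label{eq:T2}\\
\int_{\T^d}\Psi(|1/\tilde f|)\,dm&<\int_\Omega\Psi(|1/(fg)|)\,dm+\eta.\label{eq:T3}
\end{align}
\end{lemma}
\begin{proof}
Let $s_j$ be a Fej\'er mean of $S_j$. It is a trigonometric polynomial in $x$ and $(t_i)_{i\in Q_j}$ with values in $[0,1]$. Put $g_0=\prod_jG(s_ju_j)$. As the order of the means increases, $g_0$ converges to $g$ in measure, while $g_0$ and $1/g_0$ remain uniformly bounded. We can therefore fix $g_0$, and a finite linear combination $\nu_0$ of negligible characters, so that replacing $(g,\nu)$ by $(g_0,\nu_0)$ changes each of the three integrals over $\Omega$ by less than $\eta/2$. After this replacement, the three integrands are continuous.

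Let $K$ be large. By Lemma \ref{lem:characters} b), each $(s_ju_j)\circ\Gamma_K$ is an analytic polynomial vanishing at the origin. It is bounded by $1$ on $\T^d$, hence on $\overline\D{}^d$. It follows that
\[
\tilde f=f\cdot(g_0\circ\Gamma_K)
\]
is invertible in $A(\D^d)$ and that $\tilde f(0)=f(0)$. By Lemma \ref{lem:characters} c), the function $\tilde\phi=\phi+\nu_0\circ\Gamma_K$ belongs to $1+\mathcal N$. Since $|\tilde\phi|\le|\phi-\lambda|+|\lambda+\nu_0\circ\Gamma_K|$, we have
\[
\big(|\tilde\phi|-|\tilde f|^p\big)^+\le\big(|\phi-\lambda|-|f|^p\big)^++\big(|f|^p+|\lambda+\nu_0|-|fg_0|^p\big)^+\circ\Gamma_K .
\]
Finally, Lemma \ref{lem:characters} a) and the density of the trigonometric polynomials give
\[
\lim_{K\to\infty}\int_{\T^d}F\circ\Gamma_K\,dm=\int_\Omega F\,dm,\qquad F\in C(\Omega).
\]
Applying this to the three integrands, we obtain \eqref{eq:T1}--\eqref{eq:T3} for large $K$.
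\end{proof}

\section{Non-cyclic vectors with an almost bounded reciprocal}\label{sec:main}

The main result of the paper is the following one. In view of Section \ref{sec:prelim}, it contains Theorems \ref{thm:A} and \ref{thm:B}.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$.
\begin{enumerate}[a)]
\item For every non-decreasing $\Psi:[0,\infty)\to[0,\infty)$ there is a non-cyclic $f\in H^p(\D^4)$ such that $1/f\in H^q(\D^4)$ for all $q<\infty$ and $\int\Psi(|1/f|)\,dm<\infty$.
\item For every $1\le q<\infty$ there is a non-cyclic $f\in H^p(\D^2)$ such that $1/f\in H^q(\D^2)$.
\end{enumerate}
\end{theorem}

We shall obtain it by iterating the next proposition.

\begin{proposition}\label{prop:step}
Let $1\le p<\infty$. Suppose that either $d=4$ and $\Psi:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, or $d=2$ and $\Psi(\xi)=\xi^q$ with $1\le q<\infty$. There is $\vartheta\in(0,1)$ with the following property. If $f$ is invertible in $A(\D^d)$, $\delta>D(f)$ and $\varepsilon>0$, then there is an invertible $\tilde f\in A(\D^d)$ such that $\tilde f(0)=f(0)$ and
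\[
D(\tilde f)<\vartheta\delta,\qquad\|\tilde f-f\|_p^p<2^{p+3}\delta,\qquad\int\Psi(|1/\tilde f|)\,dm<\int\Psi(|1/f|)\,dm+\varepsilon .
\]
\end{proposition}

In both cases we put $M=\|1/f\|_\infty$, we fix a small $\eta>0$, and we take $\phi$, $\lambda$ and $w$ as in Lemma \ref{lem:split}. Notice that $\|\lambda\|_1<\delta$. We shall choose a continuous function $r:\T^d\to(0,1)$ proportional to $w$, and define on $\Omega$
\begin{equation}\label{eq:Ij}
I_j=\begin{cases}1&\text{if }t_j=e^{2\pi i\tau}\text{ with }0\le\tau<r(x),\\0&\text{otherwise.}\end{cases}
\end{equation}
For fixed $x$, the $I_j$ are independent, and each one equals $1$ with probability $r(x)$. We begin with the bidisc, where the argument is shorter.

\subsection{The bidisc}

\begin{proof}[Proof of Proposition \ref{prop:step} for $d=2$]
Fix a smooth real function $\psi$ on $\T$ with mean zero such that $-1/(2q)\le\psi\le1/p$ and $\psi=1/p$ on an arc $E$ of measure $\mu\in(0,1)$. Let $h\in A(\D)$ satisfy $\Re h=\psi$ on $\T$ and $h(0)=0$. We take $\vartheta=1-\mu/2$ and $\eta<\min\{\mu\delta/8,\varepsilon/2\}$.

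Let $A>\max\{4/\mu,\|w\|_\infty\}$ and $G=\exp(h\log A)$. On $\T$ we have $|G|^p\le A$, with equality on $E$, and $|G|^{-q}\le A^{1/2}$. Here $n=1$, so we omit the index $j$. Put
\[
r=\frac wA,\qquad g=G(Iu),\qquad\nu=\lambda\Big(\frac Ir-1\Big).
\]
Then $g$ is admissible, and $\nu\in\mathcal M$ by Remark \ref{rem:M}.

Consider the function $(|f|^p+|\lambda+\nu|-|fg|^p)^+$. It vanishes where $I=0$. Where $I=1$ it is at most $|f|^p+|\lambda|/r$. If $I=1$ and $u\in E$, it is at most $|f|^p$, because there $|\lambda|/r\le A|f|^p=|fg|^p$. Hence its integral is at most
\[
\int r|f|^p\,dm+(1-\mu)\|\lambda\|_1\le\frac\delta A+(1-\mu)\delta\le\Big(1-\frac{3\mu}4\Big)\delta .
\]
Next, $|g-1|^p\le2^pAI$, so
\[
\int_\Omega|f|^p|g-1|^p\,dm\le2^p\int w|f|^p\,dm<2^p\delta.
\]
Finally,
\[
\int_\Omega|fg|^{-q}\,dm\le\int|f|^{-q}\,dm+M^qA^{1/2}\,\frac{\|w\|_\infty}A,
\]
and the last term is less than $\eta$ if $A$ is large. The conclusion follows from Lemma \ref{lem:transference} and \eqref{eq:split}.
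\end{proof}

\subsection{Four variables}
In the previous proof, $|1/g|$ may reach a power of $A$ on a set of measure comparable to $1/A$. This is what limits the growth of $\Psi$. We now use a factor $G$ whose reciprocal is bounded by $4$. Several such factors will act at the same point only on a set whose measure we can make as small as we wish.

\begin{proof}[Proof of Proposition \ref{prop:step} for $d=4$]
We take $\vartheta=1/2$ and $\eta<\min\{\delta/8,\varepsilon/3\}$. Choose, in this order, a number $c>1$ and positive integers $N$ and $B$ as follows. First, $c$ is so large that $\theta=2\|w\|_\infty/c$ satisfies
\begin{equation}\label{eq:c}
\theta\le\frac12,\qquad\theta\|f\|_\infty^p<\eta,\qquad\theta\,\Psi(4M)<\eta .
\end{equation}
Then $N$ and $B$ are such that
\begin{equation}\label{eq:NB}
\delta\sqrt{\frac{2c}N}<\eta,\qquad B\ge2\|w\|_\infty,\qquad\frac{\Psi(4^NM)}B<\eta .
\end{equation}
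Define $a\in(0,1)$ by $c=1/(1-a^2)$, and let
\[
G(\zeta)=(1-a\zeta)^{-2/p},\qquad P_a(\zeta)=\frac{1-a^2}{|1-a\zeta|^2}.
\]
On $\T$ we have $|G|^p=cP_a$ and $|1/G|\le4$. The Poisson kernel $P_a$ has mean $1$ and variance $2a^2c\le2c$.

Recall that $n=BN$. Put $r=2w/(cn)$, so that $nr\le\theta\le1/2$, and define $I_j$ by \eqref{eq:Ij}. We say that the index $j$ is \emph{active} if $I_j=1$. For $j\in J_b$, set
\[
S_j=I_j\prod_{i\in J_1\cup\dots\cup J_{b-1}}(1-I_i),\qquad\text{and let}\qquad g=\prod_{j=1}^nG(S_ju_j).
\]
The function $g$ is admissible. Let $U$ be the set where some index is active, so that $m(U)\le\theta$. Outside $U$ we have $g=1$. On $U$, the function $g$ is the product of the factors $G(u_j)$ over the active indices $j$ of the first group containing an active index.

\smallskip
\emph{Step 1: the reciprocal.} Let $U'$ be the set where some group contains at least two active indices. Then
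\[
m(U')\le BN^2\Big(\frac\theta n\Big)^2\le\frac1B .
\]
We have $|1/g|\le4$ outside $U'$ and $|1/g|\le4^N$ everywhere. By \eqref{eq:c} and \eqref{eq:NB},
\begin{equation}\label{eq:S1}
\begin{split}
\int_\Omega\Psi(|1/(fg)|)\,dm&\le\int\Psi(|1/f|)\,dm+\theta\,\Psi(4M)+\frac{\Psi(4^NM)}B\\
&<\int\Psi(|1/f|)\,dm+2\eta .
\end{split}
\end{equation}

\smallskip
\emph{Step 2: the distance to $f$.} Fix $x$ and integrate with respect to $(t,u)$. We split $U$ according to the first group $J_b$ with an active index and the set $V$ of its active indices. Since $\int|G|^p\,dm=c$ and $Nrc=2w/B\le1$, we get
\[
\int_U|g|^p\le\sum_{b=1}^B\ \sum_{\emptyset\ne V\subset J_b}(rc)^{|V|}=B\big((1+rc)^N-1\big)\le BNrc\,e^{Nrc}\le2ew .
\]
The corresponding section of $U$ has measure at most $nr\le2w$. Using $|g-1|^p\le2^{p-1}(|g|^p+1)$ on $U$, and integrating with respect to $x$, we obtain
\begin{equation}\label{eq:S2}
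\int_\Omega|f|^p|g-1|^p\,dm\le2^{p-1}(2e+2)\int w|f|^p\,dm<2^{p+2}\delta .
\end{equation}

\smallskip
\emph{Step 3: the defect.} For $1\le j\le n$ and $1\le b\le B$, consider
\[
\kappa_j=\frac{I_j}r\prod_{i\ne j}\frac{1-I_i}{1-r},\qquad
\rho_b=\prod_{i\in J_b}\frac{I_i}r\prod_{i\notin J_b}\frac{1-I_i}{1-r}.
\]
For fixed $x$, every factor in these products is a probability density in its own variable $t_i$. Hence $\lambda(\rho_b-1)\in\mathcal M$ by Remark \ref{rem:M}. If $j\in J_b$, then $\kappa_j$ and $\rho_b$ have the same factors for all $i\in Q_j$. Their integrals with respect to $(t_i)_{i\notin Q_j}$ therefore coincide, and $\lambda(\kappa_j-\rho_b)P_a(u_j)\in\mathcal M$. Consequently,
\[
\nu=\frac1B\sum_{b=1}^B\lambda(\rho_b-1)+\frac1n\sum_{b=1}^B\sum_{j\in J_b}\lambda(\kappa_j-\rho_b)P_a(u_j)
\]
belongs to $\mathcal M$. We can write $\lambda+\nu=\sigma+R$, where
\[
\sigma=\frac\lambda n\sum_{j=1}^n\kappa_jP_a(u_j),\qquad
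R=\frac\lambda B\sum_{b=1}^B\rho_b\bigg(1-\frac1N\sum_{j\in J_b}P_a(u_j)\bigg).
\]
The expression in the last parentheses depends only on $u$, and its $L^2$ norm is at most $\sqrt{2c/N}$ by independence. Thus $\|R\|_1\le\|\lambda\|_1\sqrt{2c/N}<\eta$.

We claim that $|\sigma|\le|fg|^p$. Indeed, $\sigma$ vanishes unless exactly one index $j$ is active. In that case $g=G(u_j)$ and $\kappa_j\le2/r$, because $(1-r)^{n-1}\ge1-nr\ge1/2$. Therefore
\[
|\sigma|\le\frac{2w|f|^p}{nr}P_a(u_j)=|f|^p\,cP_a(u_j)=|fg|^p,
\]
as claimed. Outside $U$ we have $\sigma=0$ and $g=1$. It follows that $(|f|^p+|\sigma|-|fg|^p)^+$ vanishes outside $U$ and is at most $|f|^p$ on $U$. Hence
\begin{equation}\label{eq:S3}
\int_\Omega\big(|f|^p+|\lambda+\nu|-|fg|^p\big)^+dm\le\theta\|f\|_\infty^p+\|R\|_1<2\eta .
\end{equation}

\smallskip
Let $\tilde f$ be given by Lemma \ref{lem:transference}. By \eqref{eq:split} and \eqref{eq:S3}, $D(\tilde f)<4\eta<\delta/2$. By \eqref{eq:S2}, $\|\tilde f-f\|_p^p<2^{p+2}\delta+\eta<2^{p+3}\delta$. The last required inequality follows from \eqref{eq:S1}, since $3\eta<\varepsilon$.
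\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case a), we may replace $\Psi$ by a larger function, and so we assume that it is continuous, non-decreasing and satisfies $\Psi(\xi)\ge e^\xi$. In case b), we put $\Psi(\xi)=\xi^q$. Take $\vartheta$ from Proposition \ref{prop:step}, and let
\[
C=1+\sum_{k=0}^\infty\big(2^{p+4}\vartheta^k\big)^{1/p}.
\]
Fix $0<\gamma<C^{1-p}$, and let $f_0$ be the constant function $\gamma$. Then $\|f_0\|_p\leq 1$ and $D(f_0)<2$. Applying Proposition \ref{prop:step} repeatedly, with $\delta=2\vartheta^k$ and $\varepsilon=2^{-k}$, we obtain invertible functions $f_k\in A(\D^d)$ such that $f_k(0)=\gamma$ and
\[
D(f_k)<2\vartheta^k,\qquad\|f_{k+1}-f_k\|_p^p<2^{p+4}\vartheta^k,\qquad\int\Psi(|1/f_k|)\,dm\le\Psi(1/\gamma)+2 .
\]
The sequence converges in $H^p(\D^d)$ to a function $f$ with $f(0)=\gamma$, $\|f\|_p\le C$ and $D(f)=0$. By Lemma \ref{lem:criterion}, $f$ is not cyclic.

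Since the convergence is locally uniform and $f(0)\ne0$, Hurwitz's theorem shows that $f$ has no zeros in $\D^d$. So $1/f_k\to1/f$ locally uniformly. The sequence $\{1/f_k\}$ is bounded in $H^q(\D^d)$, for every finite $q$ in case a) and for the given $q$ in case b). Hence $1/f$ belongs to the same spaces. Finally, a subsequence of $\{f_k\}$ converges to $f$ almost everywhere on $\T^d$, and Fatou's lemma gives $\int\Psi(|1/f|)\,dm<\infty$.
\end{proof}

\begin{remark}
We do not know whether part a) of Theorem \ref{thm:main} holds in $\D^2$ or $\D^3$. Four variables are used in Lemma \ref{lem:characters} c), where we need one pair of variables for each of the two orders on a group.
\end{remark}

\section{Some consequences}\label{sec:consequences}

Recall that a rearrangement invariant Banach function space $X$ on $\T^\infty$ satisfies $L^\infty\subset X\subset L^1$. If $\xi\in X$, then $X$ contains every function whose distribution function is dominated by that of $\xi$.

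\begin{corollary}\label{cor:ri}
Let $1\le p<\infty$ and let $X$ be a rearrangement invariant Banach function space on $\T^\infty$. The following assertions are equivalent:
\begin{enumerate}[a)]
\item Every $f\in\HH^p$ with $1/f\in\HH^1\cap X$ is cyclic in $\HH^p$.
\item $X=L^\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\HH^1\cap L^\infty=\HH^\infty$, Lemma \ref{lem:known} shows that b) implies a). Suppose that $X$ contains an unbounded function $\xi\ge0$, and apply Theorem \ref{thm:A} with $\Psi(y)=y/m(\xi>y)$. By Chebyshev's inequality, $m(|1/f|>y)\le m(\xi>y)$ for all $y$ greater than some $y_0$. Thus the distribution function of $1/f$ is dominated by that of $\xi+y_0$. Hence $1/f\in X$, and a) fails.
\end{proof}

In the disc, the cyclic vectors of $H^p$ are the outer functions. So cyclicity does not depend on $p$, and it is preserved by products which remain in the space. Neither property holds for Dirichlet series.

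\begin{corollary}\label{cor:products}
The non-cyclic function $f\in\HH^p$ of Theorem \ref{thm:A} is cyclic in $\HH^r$ for every $1\le r<p$, and it is the square of a cyclic vector of $\HH^p$.
\end{corollary}
\begin{proof}
The first assertion follows from Lemma \ref{lem:known} b). Since $f$ has no zeros in $\D^4$, it has a holomorphic square root $g$. Both $g$ and $1/g$ belong to $H^{2p}(\D^4)$, so $g$ is cyclic in $\HH^p$ by the same lemma.
\end{proof}

\begin{remark}
Take $p=2$, write $f=\sum a_nn^{-s}$ and $1/f=\sum b_nn^{-s}$, and define $\varphi$ by \eqref{eq:dilation}. The formal expansion $\sqrt2\sin(\pi x)=\sum b_n\varphi(nx)$ has square summable coefficients. Nevertheless, $\sin(\pi x)$ does not belong to the closed linear span of the dilations of $\varphi$.
\end{remark}

A standard way of proving that $f$ is cyclic is to divide it by its regularizations along a semigroup. Let $\{\Phi_t\}_{t\ge0}$ be a continuous semigroup of self-maps of the right half-plane $\C_+$ in the Gordon--Hedenmalm class \cite{GH}. By \cite{CGR}, the operators $g\mapsto g\circ\Phi_t$ form a strongly continuous semigroup on $\HH^q$ for each $1\le q<\infty$. Moreover, $\partial_t\Phi_t=H\circ\Phi_t$, where the infinitesimal generator $H$ is a Dirichlet series with $\Re H\ge0$ on $\C_+$. For our function, this method works for every exponent below $p$ and breaks down at $p$.

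\begin{corollary}\label{cor:semigroups}
Let $1<p<\infty$, let $f$ be as in Theorem \ref{thm:A}, and let $\{\Phi_t\}_{t\geq0}$ be as above.
\begin{enumerate}[a)]
\item $f/(f\circ\Phi_t)\to1$ in $\HH^r$ as $t\to0^+$, for every $1\le r<p$.
\item If $\inf_{\C_+}\Re H>0$, then $f\circ\Phi_t$ is invertible in $\HH^\infty$ for every $t>0$, and $\|f/(f\circ\Phi_t)\|_p\to\infty$ as $t\to0^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $(1/f)\circ\Phi_t\to1/f$ in every $\HH^q$ with $q<\infty$, so a) follows from H\"older's inequality.

Let $\gamma=\inf\Re H>0$. Then $\Re\Phi_t\ge\gamma t$ on $\C_+$. The Bohr lifts of $f$ and $1/f$ are holomorphic in $\D^4$, so both series are bounded on the half-plane $\Re s\ge\gamma t$. Hence $f\circ\Phi_t$ is invertible in $\HH^\infty$, and $f/(f\circ\Phi_t)\in[f]_p$ by Lemma \ref{lem:known}. Suppose that these quotients were bounded in $\HH^p$ along a sequence $t_k\to0$. By a) and reflexivity, they would converge weakly to $1$. This would give $1\in[f]_p$, a contradiction.
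\end{proof}

\section{The Bezout equation in $\HH^p$}\label{sec:bezout}

In this section, which is independent of the previous three, we prove Theorem \ref{thm:C}. From now on, $\eta=10^{-3}$.

\begin{theorem}\label{thm:bezout}
There exist $f_1,f_2\in\HH^\infty$ such that $|f_1|+|f_2|\ge\eta$ on $B_{c_0}$ and $1\notin f_1\HH^1+f_2\HH^1$.
\end{theorem}

The proof rests on a family of examples in finite dimension.

\begin{lemma}\label{lem:block}
For every positive integer $J$ there are polynomials $\Pi$ and $\Theta$ on some polydisc $\D^d$, bounded by $1$ and vanishing at the origin, with the following properties.
\begin{enumerate}[a)]
\item At every point of $\D^d$ where $|\Pi|\le1/2$, we have $|\Theta|\le2\eta$.
\item If $0<a\le5\eta$ and $g_1,g_2\in H^1(\D^d)$ satisfy $\Pi g_1+(a-\Theta)g_2=1$, then $\|g_2\|_1\ge2^J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=J/\eta$ and $L=\binom NJ$. We use $d=N+L$ variables: $w_1,\dots,w_N$, and one variable $z_S$ for each set $S\subset\{1,\dots,N\}$ with $J$ elements. Define
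\[
y_j=w_j\prod_{S\not\ni j}z_S^{10L},\qquad\Theta=\frac1N\sum_{j=1}^Ny_j,\qquad\Pi=\prod_Sz_S .
\]
If $|\Pi|\le1/2$, then $|z_S|^L\le1/2$ for some $S$. Hence $|y_j|\le2^{-10}<\eta$ for all $j\notin S$, and $|\Theta|\le J/N+\eta=2\eta$. This proves a).

For b), fix $S$ and set $z_S=0$ in the equation. Then $\Pi=0$ and $y_j=0$ for $j\notin S$, whereas the monomials $y_j$ with $j\in S$ do not contain $z_S$. So, near the origin,
\[
g_2\big|_{z_S=0}=\sum_{k=0}^\infty a^{-k-1}\bigg(\frac1N\sum_{j\in S}y_j\bigg)^k .
\]
Because of the variables $w_j$, different monomials in $y$ are different monomials in $(w,z)$. It follows that the coefficient of $\prod_{j\in S}y_j$ in $g_2$ is $J!\,N^{-J}a^{-J-1}$. This holds for each of the $L$ sets $S$.

Now average $g_2$ over the subgroup $\{y_1=\dots=y_N=1\}$ of $\T^d$. This operation is a contraction in $L^1$, and it keeps exactly the terms of $g_2$ which are monomials in $y$. The vector $y$ is uniformly distributed on $\T^N$, so the result is a function of $H^1(\D^N)$ with norm at most $\|g_2\|_1$. We apply \eqref{eq:helson} to it. Since $L\,J!\ge(N-J)^J$ and $J!\ge(J/e)^J$, we find that
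\[
\|g_2\|_1^2\ge\frac{L\,(J!)^2}{2^JN^{2J}a^{2J+2}}\ge\Big(\frac{\eta(1-\eta)}{2ea^2}\Big)^J\ge\Big(\frac{1-\eta}{50e\eta}\Big)^J\ge4^J .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bezout}]
We glue a sequence of these examples by means of auxiliary variables $v_1,v_2,\dots$. Let
\[
\phi_k=\Big(\frac{1+v_k}2\Big)^2\prod_{j<k}\Big(\frac{1-v_j}2\Big)^2,\qquad k\ge1 .
\]
For $|v|\le1$ we have $|1+v|^2+|1-v|^2\le4$. By telescoping,
\begin{equation}\label{eq:phi}
\sum_{k>l}|\phi_k|\le\prod_{j\le l}\Big|\frac{1-v_j}2\Big|^2,\qquad l\ge0 .
\end{equation}
In particular, $\sum_k|\phi_k|\le1$. Since $\phi_k(-1,\dots,-1,1)=1$, there is a real point $v^{(k)}\in\D^k$ where $c_k=\phi_k(v^{(k)})^{100}\ge4/5$. Put
\[
C_k=\prod_{j\le k}\frac{1+|v^{(k)}_j|}{1-|v^{(k)}_j|},
\]
and choose $J_k$ with $2^{J_k}\ge kC_k$. Let $\Pi_k$ and $\Theta_k$ be the polynomials of Lemma \ref{lem:block} for $J=J_k$, each pair being written in its own block of new variables. We enumerate all the variables as the coordinates of $c_0$, and define
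\[
f_1=\sum_{k=1}^\infty\phi_k\Pi_k,\qquad f_2=4\eta-\sum_{k=1}^\infty\phi_k^{100}\,\Theta_k .
\]
By \eqref{eq:phi}, both series converge uniformly on $\rho B_{c_0}$ for every $\rho<1$, and their sums are bounded on $B_{c_0}$. Thus $f_1,f_2\in\HH^\infty$.

Let us check the lower bound at a given point of $B_{c_0}$. The terms of the second series with $|\phi_k|\le0.9$ contribute at most $0.9^{99}<\eta$. If there are no other terms, then $|f_2|\ge3\eta$. Otherwise there is exactly one $k$ with $|\phi_k|>0.9$, and $\sum_{j\ne k}|\phi_j|<0.1$. If $|\Pi_k|>1/2$, then $|f_1|\ge0.45-0.1>\eta$. If $|\Pi_k|\le1/2$, then $|f_2|\ge4\eta-2\eta-\eta=\eta$ by Lemma \ref{lem:block} a).

Suppose that $f_1g_1+f_2g_2=1$ with $g_1,g_2\in\HH^1$. Fix $k$, set $(v_1,\dots,v_k)=v^{(k)}$, keep the variables of the $k$-th block, and set all the others equal to zero. By the Poisson formula, this turns $g_i$ into a function $h_i$ of the Hardy space $H^1$ of that block, with $\|h_i\|_1\le C_k\|g_i\|_1$. The equation becomes
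\[
\Pi_k\cdot\phi_k(v^{(k)})h_1+\Big(\frac{4\eta}{c_k}-\Theta_k\Big)\cdot c_kh_2=1 .
\]
Since $4\eta/c_k\le5\eta$, Lemma \ref{lem:block} b) gives
\[
kC_k\le2^{J_k}\le\|c_kh_2\|_1\le C_k\|g_2\|_1 .
\]
This is impossible for large $k$.
\end{proof}

\begin{remark}
Let $\varphi_1$ and $\varphi_2$ correspond to $f_1$ and $f_2$ as in \eqref{eq:dilation}. The synthesis operator of the system $\{\varphi_i(nx):\ n\ge1,\ i=1,2\}$ is unitarily equivalent to the map $(g_1,g_2)\mapsto f_1g_1+f_2g_2$ from $\HH^2\times\HH^2$ into $\HH^2$. This map is bounded but not onto. So the system is a Bessel sequence which is not a frame. We do not know whether two bounded Dirichlet series satisfying the corona condition on $B_{c_0}$ can generate an incomplete system.
\end{remark}

\end{document}
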